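\documentclass[11pt]{amsart}
\usepackage{times,amssymb}

\newcommand{\KK}{\Bbbk}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
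\newcommand{\lra}{\longrightarrow}
\newcommand{\proj}{({\rm proj.})}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Endotrivial modules for infinitesimal groups]{Endotrivial modules for infinitesimal group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

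\begin{abstract} Let $G$ be an infinitesimal group scheme of any height over any field of characteristic $p\ge 5$. We show that every endotrivial $G$-module is stably a Heller shift of a one-dimensional module, unless $G$ belongs to one of two explicit families related to $\SL(2)$. Over an algebraically closed field we also determine the endotrivial modules of these families. The same results hold for $p=3$, except possibly for groups built on a simple Lie algebra that admits no $\ZZ$-grading. \end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be an infinitesimal group scheme over a field $\KK$ of characteristic $p\ge 3$. A finite dimensional $G$-module $M$ is \textit{endotrivial} if $M\otimes M^\ast\cong\KK\oplus\proj$. The stable classes of such modules form an abelian group $T(G)$. Every character $\lambda\in X(G)$ and every $n\in\ZZ$ provide an example, the Heller shift $\Omega^n(\KK_\lambda)$. We call $G$ \textit{standard} if all its endotrivial modules have the form $\Omega^n(\KK_\lambda)\oplus\proj$. The aim of this article is to decide which groups are standard.

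Dade's theorem implies that commutative unipotent groups are standard. Carlson and Nakano \cite{CN11} computed $T(G)$ for the first Frobenius kernels of $\SL(2)$, of proper parabolic subgroups of semisimple groups, and of their unipotent radicals. Benson and Carlson \cite{BC20} showed that unipotent restricted Lie algebras are standard for $p\ge 5$. The closest predecessor of our work is the theorem of Chang and Farnsteiner \cite[Thm.B]{CF22}: supersolvable restricted Lie algebras over perfect fields of characteristic $p\ge 3$ are standard. We remove the restrictions on the height and on the field. For $p\ge 5$ we also remove all structural hypotheses, up to an explicit list of true exceptions.

The general arguments of these papers start from a unipotent normal subgroup. Our first result lets an arbitrary normal subgroup play this role. We say that $M$ is \textit{split} on a subgroup $H$ if $M|_H\cong\KK_\lambda\oplus\proj$ for some $\lambda\in X(H)$.

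\begin{thmA} Let $\KK$ be algebraically closed and let $N$ be a subnormal subgroup of $G$ that is not diagonalizable. If an endotrivial $G$-module is split on $N$ and on every solvable subgroup, then it is split on $G$. \end{thmA}

The proof takes place on a hypersurface inside the discriminant of $\Lie(N)$. All stabilizers on this hypersurface are non-diagonalizable, while its degree is so small that its structure sheaf has no higher cohomology.

To describe the exceptions, let $\cM(G)$ be the largest diagonalizable normal subgroup of $G$. We write $G_1$ for the first Frobenius kernel, $(\KK x)_p$ for the $p$-subalgebra generated by $x$, and $\{e,h,f\}$ for the usual basis of $\fsl(2)$.

\begin{Definition} Let $\KK$ be algebraically closed and put $G':=G/\cM(G)$. We call $G$ \textit{exceptional} if it is of one of the following types.
\begin{enumerate}
\item[(I)] $\Lie(G')\cong\fsl(2)$. Equivalently, $\SL(2)_1\subseteq G'\subseteq\SL(2)$.
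\item[(II)] $G'/G'_1$ is diagonalizable, and $\Lie(G')=\fsl(2)\oplus(\KK w)_p$ as an ordinary Lie algebra. Here $w\ne0$ is central and $p$-nilpotent, $h^{[p]}=h+w$, and $e^{[p]},f^{[p]}\in(\KK w^{[p]})_p$.
\end{enumerate}
\end{Definition}

The smallest example of type II is the algebra $\fsl(2)_s$ of \cite[\S3]{CF22}. Here is our main result. Its hypotheses are to be read over an algebraic closure of $\KK$.

\begin{thmB} Let $G$ be an infinitesimal group scheme over a field of characteristic $p\ge3$, and suppose that $G$ is not exceptional. If $p=3$, suppose also that there is no simple Lie algebra $\fs$ without nontrivial $\ZZ$-gradings such that $\fs\subseteq\Lie(G/\cM(G))\subseteq\Der(\fs)$. Then $G$ is standard. \end{thmB}

In particular, all solvable infinitesimal groups are standard for $p\ge 3$. For $p=3$ we do not know whether the additional hypothesis is needed, nor whether such algebras $\fs$ exist. For $p\ge5$ they do not exist, and this is the only point at which we use the classification of simple Lie algebras.

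Passing to $G/\cM(G)$ only changes $T(G)$ by characters. The following result therefore completes the picture.

\begin{thmC} Let $\KK$ be algebraically closed, and let $G$ be exceptional with $\cM(G)$ trivial. Then $G$ is not standard. More precisely:
\begin{enumerate}
\item For type I, let $q$ be the largest order of a unipotent subgroup of $G$, and let $S^m$ be the $m$-th symmetric power of the natural $\SL(2)$-module. Up to projective summands, the endotrivial modules are the $\Omega^n(\KK_\lambda\otimes S^m)$ with $m\in q\NN_0$, and their duals.
\item For type II, restriction to the two elementary abelian subalgebras of dimension two gives an exact sequence
\[0\lra X(G)\lra T(G)\lra\{(a,b)\in\ZZ^2\ ;\ a\equiv b\bmod 2\}\lra0.\]
\end{enumerate}\end{thmC}

Several of our tools come from earlier work. The norm argument of Section \ref{S1} goes back to Carlson and Th\'evenaz \cite{CT05} and was used for group schemes in \cite{CN11,BC20}. Syzygy functions appear in \cite{CN11,BC20,CF22}. The line bundle of an endotrivial module is due to Friedlander and Pevtsova \cite{FP11}, and the construction of endotrivial modules from a disconnected hypersurface is Carlson's \cite{Ca06}. The proof of Theorem A was suggested by Balmer's use of the Brown complex of a finite group \cite{Ba18}. Endotrivial Weyl modules for $\SL(2)_r$ were found in \cite[\S7]{CN11}.

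Section \ref{S2} contains the proof of Theorem A. Sections \ref{S3} and \ref{S4} deal with groups having a unipotent normal subgroup and with the exceptional groups. In Section \ref{S5} we show that, for all other groups, a Heller shift of any endotrivial module is split on all solvable subgroups. Theorem B is deduced in Section \ref{S6}.

\section{Norms and line bundles}\label{S1}
Until the last step of the proof of Theorem B, the field $\KK$ is algebraically closed. Groups are infinitesimal unless they are evidently smooth. We write $\KK G$ for the group algebra, $|G|$ for its dimension, $\fg:=\Lie(G)$ and $\alpha_p:=\GG_{a(1)}$. Groups of height one are identified with their restricted Lie algebras. We put $V(\fg):=\{x\ ;\ x^{[p]}=0\}$ and denote by $\XX(\fg)$ the reduced projective variety $\PP(V(\fg))$. The two-dimensional elementary abelian subalgebras of $\fg$ are called \textit{planes}; they form a projective variety $\EE(2,\fg)$. The complexity of the trivial module is denoted by $\cx(G)$.

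We use the following known results.
\begin{enumerate}
\item[(F1)] (See \cite[IV]{DG}.) The group $G$ is diagonalizable iff $V(\fg)=\{0\}$ iff $\KK$ is projective. It is solvable iff $\fg$ is. The subgroup $\cM(G)$ is central and contains $\cM(N)$ for every normal subgroup $N$, and $\cM(G/\cM(G))$ is trivial. If $\cM(G)$ is trivial, a solvable minimal normal subgroup is isomorphic to some $\alpha_p^d$.
\item[(F2)] (\cite[\S\S6,7]{SFB97}.) The support of a module is a closed cone in the variety $V(G)$ of infinitesimal one-parameter subgroups, and $\dim V(G)=\cx(G)$. The projectivized support of an indecomposable module is connected; in particular, so is $\XX(\fg)$. Projectivity, and hence endotriviality, is detected on the subgroups isomorphic to some $\GG_{a(r)}$. If $G$ contains no $\GG_{a(2)}$, then $V(G)=V(G_1)$ as sets.
\item[(F3)] (\cite[(3.3)]{CN11}.) Commutative unipotent groups are standard.
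\item[(F4)] (\cite[(2.4)]{CN12}.) There are only finitely many endotrivial $G$-modules of each dimension.
\item[(F5)] (\cite[(2.7)]{FV00}.) If $\cx(G)=1$ and $\cM(G)$ is trivial, then $G=U\rtimes D$ with $D$ diagonalizable and $\KK U\cong\KK[w]/(w^{p^r})$.
\end{enumerate}

Diagonalizable groups are trivially standard, and all their nonzero modules are split. If $G$ is not diagonalizable, an endotrivial module $M$ has exactly one non-projective indecomposable summand, and $\dim M\equiv\pm1\bmod p$. We call $M$ \textit{even} if it is endotrivial and $\dim M\equiv1\bmod p$. One of $M$ and $\Omega(M)$ is even.

If $H\subseteq G$ is standard and $\cx(H)\ge2$, there is a unique integer $s_M(H)$ with
\[M|_H\cong\Omega^{s_M(H)}(\KK_\lambda)\oplus\proj\]
for some $\lambda$. The \textit{syzygy function} $s_M$ takes the same value on two such subgroups if one contains the other.

\begin{Lemma}\label{Norm1} Suppose that $G$ is not diagonalizable, and let $M$ be indecomposable and endotrivial. After tensoring $M$ with a character, the following statements hold:
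\begin{enumerate}
\item $\cM(G)$ acts trivially on $M$.
\item If $M$ is split on a non-diagonalizable subgroup $N$ of height one, then $M|_N\cong\KK\oplus\proj$.
\end{enumerate}\end{Lemma}

\begin{proof} Since $X(G)$ is a $p$-group and $p\nmid\dim M$, we can arrange that $\det M$ is trivial. The central subgroup $\cM(G)$ acts on $M$ by a character, which must then be trivial.

For (2), it suffices to show that $\fn:=\Lie(N)$ acts with trace zero on projective modules. By the Jordan decomposition we need only consider elements $t$ of a maximal torus $\ft$. If $\ft$ is not self-centralizing, choose $x\in V(\fn)\smallsetminus\{0\}$ centralizing $\ft$. Otherwise let $x$ be a root vector, so that $x^{[p]}\in\ft$. In both cases $\fq:=\ft\oplus\KK x$ is a $p$-subalgebra and not a torus. Its projective modules have dimension divisible by $p$, so the indecomposable ones are induced from characters $\mu$ of $\ft$. On such a module $t$ has trace $p\mu(t)+\binom p2\alpha(t)=0$, where $\alpha$ is the weight of $x$. \end{proof}

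If $D$ is a diagonalizable normal subgroup of $H$, then $\KK(H/D)$ is a direct factor of $\KK H$. Hence inflation commutes with $\Omega$, and it preserves and reflects the properties of being projective, endotrivial or split. By Lemma \ref{Norm1}, $G$ is standard if and only if $G/\cM(G)$ is.

Let $\nu_G\in\KK G$ be a nonzero left integral. For any module $W$, the space $\nu_GW$ consists of those invariants for which the corresponding map $\KK\to W$ factors through a projective module. Thus $\nu_GP=P^G$ for projective $P$, and $\nu_GW\subseteq\nu_HW$ for $H\subseteq G$. If $G$ is not diagonalizable, $\nu_G$ annihilates every $\KK_\lambda$. If $N$ is normal in $G$, the line $\KK\nu_N$ is stable under conjugation, so that $\nu_NW$ is a $G/N$-module. We put
\[Q_N(M):=\nu_NM\oplus\nu_NM^\ast.\]

\begin{Lemma}\label{Norm2} Let $M$ be an endotrivial $G$-module.
\begin{enumerate}
\item Let $N$ be a non-diagonalizable normal subgroup with $M|_N\cong\KK\oplus\proj$. Then $M$ is split if and only if $Q_N(M)$ is a projective $G/N$-module.
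\item Let $U$ be a nontrivial unipotent normal subgroup. If $M$ is split on $U$ and on the preimage of every subgroup $\GG_{a(r)}$ of $G/U$, then $M$ is split.
\end{enumerate}\end{Lemma}

\begin{proof} (1) If $M=\KK_\lambda\oplus P$ with $P$ projective, then $Q_N(M)=(P\oplus P^\ast)^N$ is projective. Conversely, write $M|_N=\KK v\oplus P$ and dually $M^\ast|_N=\KK v^\ast\oplus P^\ast$. The injective $G/N$-module $\nu_NM=P^N$ has a $G$-stable complement $\KK m$ in $M^N$, with $m\in v+P^N$. Likewise we find $m^\ast\in v^\ast+(P^\ast)^N$ spanning a $G$-stable line. Invariant linear forms vanish on $\nu_NP$, so $m^\ast(m)=1$. Hence $\KK m$ is a direct summand of $M$.

(2) By (1), $Q_U(M)$ is projective on every $\GG_{a(r)}\subseteq G/U$. Now apply (F2) and (1). \end{proof}

\begin{Lemma}\label{Norm3} The function $s_M$ is locally constant on every flat family of commutative unipotent subgroups $H_t\subseteq G$ of complexity $\ge2$. \end{Lemma}

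\begin{proof} Put $W:=\Omega^{-n}(M)$. We have $s_M(H_t)=n$ if and only if $|H_t|\dim\nu_{H_t}W\ge\dim W-1$. The integrals form a line bundle on the base, so this is an open condition. \end{proof}

Let $\Theta:M\otimes\cO\to M\otimes\cO(1)$ be the map of bundles on $\PP(\fg)$ whose value at $\KK x$ is the action of $x$. If $M$ is even, then
\[\cL_M:=\ker\Theta/\im\Theta^{p-1}\]
is a line bundle on $\XX(\fg)$, see \cite[\S5]{FP11}. It is functorial in the stable category and compatible with restriction and duality. It is trivial if $M$ is split. The connecting maps $\Theta$ and $\Theta^{p-1}$ yield
\[\cL_{\Omega^2(M)}\cong\cL_M(-p).\]

\begin{Definition} An even module $M$ is \textit{balanced} if it is split on every solvable subgroup and $\cL_M$ has finite order. The group $G$ is \textit{quasi-standard} if it is diagonalizable or every endotrivial module has a balanced Heller shift. \end{Definition}

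Standard groups are quasi-standard. By Lemma \ref{Norm2}(2), the converse holds for groups with a nontrivial unipotent normal subgroup.

\section{Detection on subnormal subgroups}\label{S2}
Let $G$ act on a projective scheme $Y$. As $G$ is infinitesimal, every open subset is stable, and $\cO_Y$ is finite over its sheaf of invariants $\cO_Y^G$. We write $G_y$ for the stabilizer of a closed point $y$, and $A_y$ for the completed local ring.

\begin{Lemma}\label{Det1} The following statements hold:
\begin{enumerate}
\item Let $\cV$ be an equivariant vector bundle. A decomposition $V_0\oplus P$ of its fibre at $y$ as a $G_y$-module, with $P$ projective, lifts to a decomposition $\cV\otimes A_y=\cV_0\oplus\cP$ over the smash product $A_y\#\KK G$, with $\cP$ projective. In particular, $\cP$ is projective over $\KK G$.
\item Let $H$ be a quotient of $G$, and let $\cQ$ be a coherent $\cO_Y^G$-module with a linear $H$-action. If all completed stalks of $\cQ$ are projective over $\KK H$, then $R\Gamma(Y,\cQ)$ is represented by a bounded complex of projective $H$-modules. If it has only one nonzero cohomology group, that group is projective.
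\end{enumerate}\end{Lemma}

\begin{proof} (1) Put $A:=A_y$ and $\Lambda:=A\#\KK G$, and let $I\subseteq A$ be the ideal of the orbit $G/G_y$. The algebra $\Lambda$ is finite over the complete local ring $A^G$, and $I\Lambda$ is an ideal contained in its radical. Taking the fibre at $y$ is an equivalence between $\Lambda/I\Lambda$-modules and $G_y$-modules. Hence $P$ lifts to a projective $\Lambda$-module $\cP$, and its inclusion lifts to a map $\cP\to\cV\otimes A$. The $A$-dual of this map is surjective. As $\Lambda=A\otimes\KK G$ with the diagonal action, $\Lambda$ is self-dual and free over $\KK G$. So the dual of $\cP$ is projective, and the map splits.

(2) Let $O\subseteq Y$ be affine and open, and let $L$ be simple. The finite $\cO(O)^G$-module $\Ext^1_H(L,\cQ(O))$ has zero completions, so it is zero. Thus $\cQ(O)$ is injective, hence projective, and we may take a \v Cech complex. The last claim follows because $\KK H$ is self-injective. \end{proof}

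\begin{Lemma}\label{Det2} Let $N$ be a normal subgroup of height one whose Lie algebra $\fn$ is not nilpotent. There is a $G$-stable hypersurface $Y\subseteq\PP(\fn)$, possibly non-reduced, such that
\begin{enumerate}
\item $\HH^0(Y,\cO_Y)=\KK$ and $\HH^i(Y,\cO_Y)=0$ for $i>0$,
\item $\nu_N\cO_Y=0$, and
\item $N\cap G_y$ is not diagonalizable for any $y\in Y$.
\end{enumerate}\end{Lemma}

\begin{proof} Put $n:=\dim\fn$ and $S:=\KK[\fn]$. Write
\[\det(t-\ad x)=t^n+\cdots+\Delta(x)t^r\]
with $\Delta\ne0$. Then $0<r<n$, and $\Delta\in S^G$ is homogeneous of degree $n-r$.

Suppose that the centralizer of $x$ is a torus, of dimension $d$ say. This torus is generated by one element. Hence $u,u^{[p]},\ldots,u^{[p]^{d-1}}$ are linearly independent for some, and therefore for generic, $u\in\fn$. These elements commute with $u$, so $d\le r$. As $\ad x$ is diagonalizable with kernel of dimension $d$, we obtain $\Delta(x)\ne0$.

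Consequently, if $\Delta(x)=0$, the centralizer $C$ of $x$ in $N$ is not diagonalizable. Evaluation at $x$ is a map of $C$-modules $S\to\KK$, so it annihilates $\nu_NS\subseteq\nu_CS$. Thus $\nu_NS$ vanishes on the zero set of $\Delta$, and the greatest common divisor $g$ of $\Delta$ and the elements of $\nu_NS$ is not constant. It is homogeneous of degree $<n$. The ideal $(g)$ is the reflexive hull of the $G$-stable ideal generated by $\Delta$ and $\nu_NS$, so it is $G$-stable.

Put $Y:=\Proj S/(g)$. Statement (1) holds because $\cO(-\deg g)$ has no cohomology on $\PP^{n-1}$. Statement (2) follows from $\nu_NS\subseteq(g)$, since $p$-th powers are $N$-invariant. Statement (3) was shown above. \end{proof}

\noindent\textbf{Proof of Theorem A}: We may assume that $N$ is normal, and we argue by induction on $|G|$. Replacing $N$ by $N_1$ and using Lemma \ref{Norm1}, we may assume that $N$ has height one, that $\cM(G)$ acts trivially on the given module $M$, and that $M|_N=\KK\oplus P$ with $P$ projective.

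If $\cM(G)$ is nontrivial, the inductive hypothesis applies to $G/\cM(G)$. If $G$ has a nontrivial unipotent normal subgroup, we use Lemma \ref{Norm2}(2). So suppose that $G$ has no nontrivial solvable normal subgroup. Then $\fn$ is not nilpotent and contains no $G$-stable line.

Let $Y$ be as in Lemma \ref{Det2}, and consider the sheaf of $G/N$-modules
\[\cQ:=\nu_N(M\otimes\cO_Y).\]
As $\nu_N\cO_Y=0$, we have $\cQ=(P\otimes\cO_Y)^N$. Forgetting the action, this is a direct summand of a sum of copies of $(\KK N\otimes\cO_Y)^N\cong\cO_Y$. Hence $\cQ$ has no higher cohomology, and $\HH^0(Y,\cQ)=P^N=\nu_NM$.

Let $y\in Y$. Then $G_y\ne G$, and $N\cap G_y$ is a non-diagonalizable normal subgroup of $G_y$. By induction, $M$ is split on $G_y$. Lemma \ref{Det1}(1) gives $M\otimes A_y=\cV_0\oplus\cP$, with $\cV_0$ of rank one and $\cP$ projective. Over $A_y\#\KK N$ we also have $M\otimes A_y=A_y\oplus(P\otimes A_y)$. Here the second summand is projective, while $A_y$ is not, since $\nu_NA_y=0$. By the Krull--Schmidt theorem, $\cV_0\cong A_y$ as $N$-modules. Thus $\nu_N\cV_0=0$, and the completed stalk of $\cQ$ at $y$ is the projective $G/N$-module $\cP^N$.

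By Lemma \ref{Det1}(2), $\nu_NM$ is projective over $G/N$. The same argument applies to $M^\ast$, so Lemma \ref{Norm2}(1) completes the proof. \hfill$\square$

\section{Groups with a unipotent normal subgroup}\label{S3}
Let $Z\cong\alpha_p$ be a normal subgroup of $G$, and put $H:=(G/Z)_1$ and $\fh:=\Lie(H)$. A point $x\in\XX(\fh)$ defines a subgroup $\alpha_p\subseteq H$. Its preimage $E_x\subseteq G$ is unipotent of order $p^2$, hence commutative. We put
\[\EE_Z:=\{x\in\XX(\fh)\ ;\ \cx(E_x)=2\}.\]

\begin{Lemma}\label{Uni1} Suppose that $G/Z\cong\GG_{a(r)}$ with $r\ge2$, and let $x$ be the only point of $\XX(\fh)$. Then $\cx(E_x)=2$, and every endotrivial $G$-module that is split on $E_x$ is split. \end{Lemma}

\begin{proof} Put $q:=p^{r-1}$. The extension is central. Its pushout along $\alpha_p\subseteq\GG_a$ is the scheme $\widehat G=\GG_{a(r)}\times\GG_a$ with a group law
\[(s,v)(t,w)=(s+t,\,v+w+\gamma(s,t)).\]
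The subgroup $G$ is the kernel of a homomorphism $(t,w)\mapsto w^p-b(t)$ to $\GG_a$, so $\gamma^p$ is the coboundary of $b$. The space $\HH^2(\GG_{a(r)},\KK)$ has a basis represented by the cocycles $W(s^{p^i},t^{p^i})$ for $0\le i<r$ and $s^{p^i}t^{p^j}$ for $0\le i<j<r$, where $W(s,t):=((s+t)^p-s^p-t^p)/p$; see \cite[(I.4.27)]{Ja03}. Since the class of $\gamma^p$ is zero, we may take
\[\gamma=cW(s^q,t^q)+g(s)t^q\]
with $g$ additive. Then $\gamma^p=0$, so $b$ is additive as well.

The cocycle vanishes on $\GG_{a(r-1)}$. Hence the preimage $G'$ of this subgroup embeds into $\GG_a\times\GG_a$. It is therefore commutative, and $\KK E_x\cong\KK[X,Y]/(X^p,Y^p)$. If $M$ is split on $E_x$, then it is split on $G'$ by (F3).

Let $g_0$ and $b_0$ be the linear coefficients of $g$ and $b$. For $a\in\KK$, the map
\[(t,w)\mapsto\bigl(t+at^q,\ w+\tfrac12ag_0t^{2q}+(ab_0)^{1/p}t^{q/p}\bigr)\]
is an automorphism of $\widehat G$, because substituting $t+at^q$ for $t$ in both arguments changes $\gamma$ by $ag_0s^qt^q$. It preserves $w^p-b(t)$, so it restricts to an automorphism $\sigma_a$ of $G$ preserving $Z$.

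The points of $V(\GG_{a(r)})$ are the additive polynomials $\sum_{i<r}c_it^{p^i}$. By Lemma \ref{Norm2}(1), the support of $Q_Z(M)$ meets the hyperplane $V(\GG_{a(r-1)})=\{c_0=0\}$ only in $0$. So it meets $\{c_0=1\}$ in a finite set $\Sigma$. Twisting $M$ by $\sigma_a$ translates $\Sigma$ by $\pm a$ in the coordinate $c_{r-1}$. By (F4), $\Sigma$ has only finitely many translates, so it is empty. Thus $Q_Z(M)$ is projective and $M$ is split. \end{proof}

\begin{Proposition}\label{Uni2} The following statements hold:
\begin{enumerate}
\item An even $G$-module that is split on $E_x$ for all $x\in\EE_Z$ is split.
\item If $H$ is quasi-standard, then $\EE_Z$ is connected or empty, and $G$ is standard.
\end{enumerate}\end{Proposition}

\begin{proof} (1) If $x\notin\EE_Z$, then $\KK E_x\cong\KK[X]/(X^{p^2})$, and even modules are split on $E_x$. Now apply Lemmas \ref{Uni1} and \ref{Norm2}(2).

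(2) By (1) and Lemma \ref{Norm3}, it suffices to prove connectedness. The transgression of the one-dimensional module $\HH^1(Z,\KK)$ is a class $\eta\in\HH^2(H,\KK_\chi)$ for some character $\chi$. Its restriction to $x$ vanishes if and only if $\dim\HH^1(E_x,\KK)=2$, that is, if and only if $x\in\EE_Z$.

Suppose that $\EE_Z$ is disconnected. Then $\eta\ne0$, and the kernel of $\eta:\Omega^2(\KK)\to\KK_\chi$ has support $\EE_Z$. By (F2), it is a direct sum $L_1\oplus L_2$ of modules with disjoint nonempty supports. Put $W:=\Omega^2(\KK)/L_1$. The surjections $\Omega^2(\KK)\to W\to\KK_\chi$ have kernels $L_1$ and $L_2$, and at each point of $\XX(\fh)$ one of them is a stable isomorphism. So $W$ is even. As $H$ is quasi-standard, $\cL_W(pj)$ has finite order for some $j\in\ZZ$.

The induced maps $\cO(-p)\to\cL_W\to\cO$ vanish exactly on the supports of $L_1$ and $L_2$, respectively. On a connected projective variety, a section of $\cO(i)$ that vanishes somewhere but not everywhere forces $i>0$. Applying this to powers of our two maps gives $1-j>0$ and $j>0$, a contradiction. \end{proof}

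\begin{Corollary}\label{Uni3} The following statements hold:
\begin{enumerate}
\item Solvable groups are standard.
\item If $\cx(G)\le1$, then even $G$-modules are split.
\item Suppose that $G$ has a nontrivial unipotent normal subgroup. If $M$ is even and $s_M(K)=0$ for all unipotent subgroups $K$ with $\cx(K)\ge2$, then $M$ is split.
\item If $G$ has a solvable normal subgroup $R$ with $\cx(R)\ge2$, then $G$ is standard.
\end{enumerate}\end{Corollary}

\begin{proof} In (1), (2) and (4) we may assume that $\cM(G)$ is trivial.

(1) We use induction on $|G|$. Let $U\cong\alpha_p^d$ be a minimal normal subgroup. For $d=1$ we apply Proposition \ref{Uni2}(2). If $d\ge2$, then $G$ is not unipotent, so all its unipotent subgroups are standard. A Heller shift of any endotrivial module is split on $U$, hence on each unipotent subgroup containing $U$. Now Lemma \ref{Norm2}(2) applies.

(2) By (F5), a nontrivial $G$ has a normal subgroup $Z\cong\alpha_p$. As $\EE_Z$ is empty, Proposition \ref{Uni2}(1) applies.

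(3) This follows from (1), (2) and Lemma \ref{Norm2}(2).

(4) For $K$ as in (3), we have $s_M(K)=s_M(KR)=s_M(R)$. Apply (3) to a Heller shift of $M$. \end{proof}

\section{The exceptional groups}\label{S4}
We recall some facts on $\fsl(2)$ in odd characteristic. It is the only non-solvable Lie algebra of dimension $\le3$. Its derivations are inner, and its central extensions split as ordinary Lie algebras. Its automorphism group scheme is $\PGL(2)$, whose infinitesimal subgroups we identify with those of $\SL(2)$. Each nilpotent line $\KK x\subseteq\fsl(2)$ determines a Borel subgroup $\mathbf B_x$ with unipotent radical $\mathbf U_x$, and each unipotent subgroup of $\SL(2)$ lies in some $\mathbf U_x$.

\begin{Proposition}\label{Exc1} Suppose that $\cM(G)$ is trivial, and that $R$ is a nontrivial solvable normal subgroup with $\SL(2)_1\subseteq G/R\subseteq\SL(2)$. Then $G$ is standard or of type II. \end{Proposition}

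\begin{proof} By Corollary \ref{Uni3}(4) we may assume that $\cx(R)=1$. Write $R=U\rtimes D$ as in (F5), and let $J$ be the radical of $\KK U$. The group $D$ acts faithfully on $U$, hence on the line $J/J^2$. Thus $U$ equals $R$ or its derived subgroup, and so $U$ is normal in $G$. Put $\fu:=\Lie(U)$ and $\fr:=\Lie(R)$.

The image of $\fg$ in $\fsl(2)$ is $G$-stable, and it is nonzero because $G$ is not solvable. So the last term $\fl$ of the derived series of $\fg$ maps onto $\fsl(2)$. The powers of $J$ provide $G$-stable complete flags of $\KK U$ and $\fu$, and $G$ acts trivially on $\fr/\fu$. Being perfect, $\fl$ acts trivially on $\KK U$ and on $\fr$. Hence $\fl\cong\fsl(2)$ and $\fg=\fl\oplus\fr$.

The difference $\psi$ between the $p$-map of $\fg$ and the intrinsic $p$-map of $\fl$ is a $p$-semilinear map from $\fl$ to the center of $\fg$. The center is unipotent and lies in $\fu$. We obtain a $G$-linear map
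\[\bar\psi:\fl^{(1)}\lra J/J^2.\]
For nilpotent $x\in\fl\smallsetminus\{0\}$, let $U_x$ be the commutative subgroup generated by $U$ and $x$. Then $\KK U_x=\KK U[x]/(x^p-\psi(x))$, so $\cx(U_x)=2$ if $\bar\psi(x)=0$, and $\cx(U_x)=1$ otherwise. Every unipotent subgroup $K\subseteq G$ fixes some such $x$, and then $KU_x$ is unipotent.

If $\bar\psi=0$, then $s_M(U_x)$ is independent of $x$ by Lemma \ref{Norm3}. So $G$ is standard by Corollary \ref{Uni3}(3).

Let $\bar\psi\ne0$. Then a central element of $\fg$ generates $\KK U$, so $U$ has height one. Since $R$ acts trivially on $\fl$, it acts trivially on $J/J^2$, whence $R=U$. It follows that $G/G_1$ is the Frobenius image of $G/R$. It stabilizes $\ker\bar\psi$, which is the orthogonal complement of a line $\KK v\subseteq\fl$ for the trace form.

Suppose that $v$ is nilpotent. Then $G/G_1\subseteq\mathbf B_v^{(1)}$. A unipotent subgroup $K$ fixing a nilpotent $x\notin\KK v$ has trivial image in $G/G_1$, because $\mathbf U_x\cap\mathbf B_v$ is trivial. So $K\subseteq U_x$ and $\cx(K)\le1$. Hence all unipotent subgroups of complexity $\ge2$ fix $v$ and have syzygy value $s_M(U_v)$. Again $G$ is standard.

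If $v$ is semisimple, we may take $v=h$. Then $G/G_1$ lies in a torus, and $G$ is of type II with $w=\psi(h)$. \end{proof}

\noindent\textbf{Proof of Theorem C}: (1) We identify $\XX(\fg)$ with $Y:=\PP^1$. In this part of the proof, twists refer to $\cO_{\PP^1}(1)$. The stabilizers $G_y=G\cap\mathbf B_y$ are solvable, and $\cx(G_y)\ge2$ only if $G\supseteq(\mathbf U_y)_2$. If this inclusion holds for two points $y$, then $G\supseteq\SL(2)_2$, and $s_M$ is constant on the $G_y$ by Lemma \ref{Norm3}. So in any case, after a Heller shift, a given endotrivial module $M$ is even and split on every $G_y$.

The line bundle $\cL_M$ is $G$-equivariant. Twisting $M$ by a character and dualizing if necessary, we may assume that $\cL_M\cong\cO(-m)$ equivariantly, with $m\ge0$. Put $\cV:=M\otimes\cO(m)$. Invariant sections of $\cV$ lie in $\ker\Theta$, so they have an image in $\cL_M(m)=\cO$. We claim that
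\[0\lra\nu_G\cV\lra\cV^G\lra\cO^G\lra0\]
is exact. Write $\cV\otimes A_y=\cV_0\oplus\cP$ as in Lemma \ref{Det1}(1). The operator $\Theta$ is the action of the tautological element of $A_y\otimes\fg$, so it respects this decomposition. It vanishes on $\cV_0$, and $\cP$ is free over $A_y[\Theta]/(\Theta^p)$. Hence $\cV_0$ maps isomorphically onto $A_y$, while $\cP^G=\nu_G\cP$ maps to zero. Finally, $\nu_G\cO=0$, because $Y$ is reduced and no $G_y$ is diagonalizable. This proves the claim.

The sheaf $\nu_G\cV$ is a quotient of $\cV$, and $Y$ is a curve. Hence $\HH^1(Y,\nu_G\cV)=0$, and the section $1$ lifts to an equivariant map $\cO\to\cV$. At each point this map splits off the one-dimensional summand of the fibre. Dualizing and twisting, we get an exact sequence
\[0\lra\cP'\lra M^\ast\otimes\cO\lra\cO(m)\lra0\]
in which all fibres of $\cP'$ are projective over the stabilizers. By Lemma \ref{Det1}, $M^\ast$ is stably isomorphic to $\HH^0(Y,\cO(m))=S^m$. After a twist by $\cO(-1)$, the same lemma shows that $S^{m-1}$ is projective, where $S^{-1}:=0$.

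Now $S^{m-1}$ is projective over $(\mathbf U_y)_r$ if and only if $p^r$ divides $m$. So $q\mid m$. Conversely, if $q\mid m$, the sequence
\[0\lra S^{m-1}\otimes\cO(-1)\lra S^m\otimes\cO\lra\cO(m)\lra0\]
shows that $S^m$ is split on all unipotent subgroups, hence endotrivial, and that $\cL_{S^m}=\cO(m)$. The degree $q$ of $\cL_{S^q}$ is odd, whereas $\cL_{\Omega^{2j}(\KK_\lambda)}$ has degree $-2pj$. Thus $G$ is not standard.

(2) Let $Z\cong\alpha_p$ be the subgroup given by $V((\KK w)_p)$. All unipotent subgroups lie in $G_1$. The nullcone is the union of two planes $\fe_1,\fe_2$, which lie over $\KK e$ and $\KK f$ and meet in $\Lie(Z)$. By Corollary \ref{Uni3}(3), the homomorphism $M\mapsto(s_M(\fe_1),s_M(\fe_2))$ has kernel $X(G)$. Both entries have the same parity, and $\Omega(\KK)$ maps to $(1,1)$.

The restriction $\HH^2(G_1,\KK)\to\HH^2(Z,\KK)$ is nonzero, by naturality of the Hochschild map $\fg^{\ast(1)}\to\HH^2(G_1,\KK)$. As $G/G_1$ is diagonalizable, some class $\zeta\in\HH^2(G,\KK_\chi)$ has nonzero restriction to $Z$. It vanishes at exactly one point of each line $\PP(\fe_i)$. So the kernel of $\zeta:\Omega^2(\KK)\to\KK_\chi$ is a sum $L_1\oplus L_2$, with $L_i$ supported at the point on $\PP(\fe_i)$. The module $\Omega^2(\KK)/L_1$ is endotrivial and maps to $(0,2)$. \hfill$\square$

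\section{Syzygy functions of semisimple groups}\label{S5}
In this section we prove that non-exceptional groups are quasi-standard, for all $p\ge3$. We begin with centralizers.

\begin{Lemma}\label{Syz1} Suppose that $\fg$ has trivial center. Let $z\in V(\fg)\smallsetminus\{0\}$, and let $\fc$ be its centralizer.
\begin{enumerate}
\item The algebra $\fc$ has no nonzero central torus.
\item If $z$ lies in no plane, then $\fc=\KK z$ and $\dim\fg\le p$.
\item If $z$ lies in no plane and spans the Lie algebra of a subgroup $\GG_{a(2)}\subseteq G$, then $\dim\fg\le3$.
\item If $\fc$ is of type II, then $p=3$, $\dim\fg=10$, $\fc=\fsl(2)\oplus\KK z$ and $z\notin[z,\fg]$.
\end{enumerate}\end{Lemma}

\begin{proof} Put $\delta:=\ad z$, so that $\delta^p=0\ne\delta$.

(1) Every weight space of such a torus meets $\ker\delta=\fc$. So the torus is central in $\fg$.

We next observe:
\begin{center}
($\ast$) \ \textit{If $w$ is $p$-nilpotent, $z\in(\KK w)_p$ and $(\ad w)^2\fc=0$, then $w\in\KK z$.}
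\end{center}
Otherwise $z$ is a multiple of $w^{[p]^j}$ for some $j\ge1$, and $\ker(\ad w)^{p^j}\subseteq\ker(\ad w)^2$. As $\ad w$ is nilpotent and $p^j>2$, this forces $(\ad w)^2=0$, whence $\delta=0$.

(2) Here $V(\fc)=\KK z$. By (1) and (F5), $\fc=\ft\ltimes(\KK w)_p$ with a torus $\ft$. By ($\ast$) we have $w\in\KK z$, and then $\ft=0$ by (1). So $\delta$ has a single Jordan block.

(3) Let $n:=\dim\fg\ge3$, and choose $y$ with $\delta y=z$. The subgroup acts by an automorphism $\phi$ of $\fg\otimes\KK[t]/(t^{p^2})$ that fixes $z$. Thus $\phi$ commutes with $\delta$, and $\phi=\sum_{i<n}u_i\delta^i$ with $u_0=1$. The element $u:=u_1$ generates $\KK[t]/(t^{p^2})$ and lies in its radical. From $\phi\circ\ad y=(\ad y+u\delta)\circ\phi$ and $[\delta^i,\ad y]=i\delta^i$ we get $u_i=u^i/i!$.

Choose $a,b$ with $\delta a=y=\delta^{n-2}b$, and compare the coefficients of $u^n$ in $\phi[a,b]=[\phi a,\phi b]$. This gives
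\[0=\frac{[y,z]}{(n-1)!}+\frac{[z,y]}{2(n-2)!}=\frac{n-3}{2(n-1)!}\,z.\]
As $n\le p$, we conclude that $n=3$.

(4) By ($\ast$), $\fc=\fl\oplus\KK z$ with $\fl\cong\fsl(2)$, and after scaling $h^{[p]}=h+z$. The space $I:=\fc\cap\delta\fg$ is a nonzero ideal of $\fc$. Let $\{L,L'\}=\{\fl,\KK z\}$ and suppose that $L\subseteq I$. Then the $\fc$-module $\delta^{-1}(L)/L'$ is free of rank $\dim L$ over $\KK[z]/(z^2)$. The trace of $h=[e,f]$ over this ring is zero, hence so is that of $h^p$. So $z=h^p-h$ has trace zero, which means that $p\mid\dim L$.

It follows that $p=3$ and $I=\fl$. If $\delta a,\delta b\in\fl$, then $\delta^2[a,b]=2[\delta a,\delta b]$. Hence $\fl\subseteq\delta^2\fg$, and $\delta$ has Jordan type $3[3]\oplus[1]$. \end{proof}

Let $\cN\subseteq\fg$ be the set of $p$-nilpotent elements, and let $\mu$ be the maximal dimension of a torus in $\fg$. By a theorem of Premet \cite{Pr90}, $\cN$ has pure codimension $\mu$ and is the zero set of $\mu$ homogeneous polynomials.

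\begin{Lemma}\label{Syz2} Let $\fg\ne0$ be semisimple and not isomorphic to $\fsl(2)$. Then every line bundle on the reduced variety $\PP(\cN)$ has a positive power of the form $\cO(a)$. \end{Lemma}

\begin{proof} We first show that $\dim\fg-\mu\ge4$. Suppose not, and consider the roots of a torus of dimension $\mu$. The root spaces have total dimension between $1$ and $3$. If no two roots are opposite, their sum is an ideal, necessarily $\fsl(2)$. This is impossible, as a torus of derivations of $\fsl(2)$ has the weight zero.

So there are roots $\pm\alpha$. The root space of a further root outside $\FF_p\alpha$ would be a one-dimensional ideal. Hence $\mu=1$ and $\dim\fg\le4$. There is no perfect Lie algebra of dimension four: by Poincar\'e duality its odd cohomology would vanish, although the Euler characteristic is zero. So $[\fg,\fg]\cong\fsl(2)$. This is a direct factor of $\fg$, whence $\fg\cong\fsl(2)$, a contradiction.

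Thus $\PP(\cN)$ underlies a complete intersection scheme of dimension $\ge3$. The Picard group of that scheme is generated by $\cO(1)$, by \cite[XII, Cor.3.7]{SGA2}. A power of its Frobenius map factors through the reduced scheme, so a $p^e$-th power of any line bundle on $\PP(\cN)$ extends to it. \end{proof}

\begin{Lemma}\label{Syz3} Let $\fg$ be as in Lemma \ref{Syz2}, and let $M$ be an even module.
\begin{enumerate}
\item The algebra $\fg$ contains a plane.
\item If $\dim\fg\le p$, then $s_M$ is constant on $\EE(2,\fg)$.
\item If $s_M$ vanishes on $\EE(2,\fg)$, then $M$ is balanced.
\end{enumerate}\end{Lemma}

\begin{proof} If $n:=\dim\fg\le p$, then $V(\fg)=\cN$, since $\fg$ has trivial center. By Lemma \ref{Syz2}, $\cL_M$ then has the same degree on all lines. Its degree on $\PP(\fe)$ is $-ps_M(\fe)/2$, which proves (2).

(1) Suppose that there is no plane. By Lemma \ref{Syz1}(2), $n\le p$ and $\ad z$ has a single Jordan block for all $z\in\XX(\fg)=\PP(\cN)$. The kernels of the powers of $\Theta$ then filter $\fg\otimes\cO$ with quotients $\cO(-1),\cO,\ldots,\cO(n-2)$. The first Chern class gives $n(n-3)/2=0$, so $\fg\cong\fsl(2)$, a contradiction.

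(3) Let $G$ be the group of height one with Lie algebra $\fg$. We extend $\cL_M$ to $\PP(\cN)$. Let $\cK$ and $\cK'$ be the kernels of $\Theta$ on $\PP(\cN)$ for $M$ and $M^\ast$. Let $\cL$ be the image of the map $\cK\to\mathcal{H}om(\cK',\cO)$ induced by the natural pairing.

For $\KK y\in\PP(\cN)$, the stabilizer $G_y$ has the unipotent normal subgroup $(\KK y)_p$. Every unipotent subalgebra of complexity $\ge2$ contains a plane, so $M$ is split on $G_y$ by Corollary \ref{Uni3}(3). We apply Lemma \ref{Det1}(1) on $\PP(\fg)$ and pass to the completed local ring $B$ of $\PP(\cN)$ at $y$, which is reduced. This gives a decomposition $M\otimes B=\cV_0\oplus\cP$ with $\cV_0$ of rank one. It is stable under $\Theta$, the action of the tautological element of $B\otimes\fg$.

Being nilpotent, $\Theta$ vanishes on $\cV_0$. At a generic point of $B$, it is the action of a nonzero $p$-nilpotent element $x$ over an extension field. The even module $M$ is split on the subalgebra generated by $x$, so $\Theta$ has exactly one Jordan block of size one there. Hence $\ker\Theta|_{\cP}$ is generically contained in $\im\Theta$, and so it pairs trivially with $\cK'$. Therefore $\cL\otimes B\cong\cV_0$, and $\cL$ is a line bundle. The same description shows that the natural map $\cK|_{\XX(\fg)}\to\cL_M$ induces an isomorphism $\cL|_{\XX(\fg)}\cong\cL_M$.

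By Lemma \ref{Syz2}, a power of $\cL_M$ is some $\cO(a)$. Restriction to a plane gives $a=0$. So $\cL_M$ has finite order. On a solvable subgroup $H$ with $\cx(H)\ge2$ it restricts to $\cO(-ps_M(H)/2)$, whence $s_M(H)=0$. By Corollary \ref{Uni3}(2), $M$ is balanced. \end{proof}

\begin{Theorem}\label{Syz4} Every group that is not exceptional is quasi-standard. \end{Theorem}

\begin{proof} We use induction on $|G|$. Balanced modules inflate to balanced modules, so by Lemma \ref{Norm1} we may assume that $\cM(G)$ is trivial and that $G$ is not.

\smallskip
(i) \textit{Suppose that $G$ has a nontrivial solvable normal subgroup.}

By Corollary \ref{Uni3}(4), we may assume that $G$ has a normal subgroup $Z\cong\alpha_p$. If $H:=(G/Z)_1$ is not exceptional, we apply the inductive hypothesis and Proposition \ref{Uni2}(2). Otherwise the quotient of $\Lie(H)$ by its second center is $\fsl(2)$. Let $R$ be the kernel of the action of $G$ on this quotient. Then $\Lie(R/Z)$ is nilpotent, so $R$ is solvable, and Proposition \ref{Exc1} applies. \hfill$\diamond$

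\smallskip
From now on, $G$ has no nontrivial solvable normal subgroup. So $\fg$ has trivial center, is not solvable, and is not isomorphic to $\fsl(2)$. For $z\in V(\fg)\smallsetminus\{0\}$, the centralizer $C_G(z)$ is a proper subgroup with a central $\alpha_p$, and $\cM(C_G(z))$ is trivial by Lemma \ref{Syz1}(1). By induction, $C_G(z)$ is standard or of type II.

\smallskip
(ii) \textit{Suppose that $G=G_1$.}

Then $\fg$ is semisimple. By Lemma \ref{Syz3}, it suffices to show that $s_M$ is constant on $\EE(2,\fg)$ when $M$ is even and $\dim\fg>p$. Let $\XX_n$ be the union of the lines $\PP(\fe)$ with $s_M(\fe)=n$. By Lemmas \ref{Norm3} and \ref{Syz1}(2), finitely many of these closed sets cover the connected variety $\XX(\fg)$. So we must show that the closed set $\XX'$ of points lying in two of them is empty.

Let $\KK z\in\XX'$. Its centralizer is not standard, so Lemma \ref{Syz1}(4) applies. As $p=3$ and $\dim\fg=10$, the centralizer $\fc(z')$ has dimension $\ge4$ for every $\KK z'\in\XX(\fg)$. Hence, on a neighborhood $O$ of $\KK z$, the quotients $\fc(z')/\KK z'$ form a bundle of Lie algebras isomorphic to $\fsl(2)$. Their nilpotent lines form a smooth conic bundle over $O$. The planes containing $z'$ are the zeros of the section $x\mapsto x^{[p]}\in\KK z'$ of a line bundle on this conic bundle. The section is not identically zero on the fibre over $\KK z$. So near that fibre its zero scheme is flat over $O$, and the projection to $O$ is open. By Lemma \ref{Norm3}, both values of $s_M$ at $\KK z$ also occur at all nearby points.

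Thus $\XX'$ is open and closed, and so $\XX'=\XX(\fg)$. But the element $e\in\fc(z)$ satisfies $e^{[p]}=0$ and $e\in[e,\fg]$. By Lemma \ref{Syz1}(4), $\KK e\notin\XX'$, a contradiction. \hfill$\diamond$

\smallskip
(iii) \textit{Suppose that $G\ne G_1$.}

The group $G_1$ is not exceptional, so we may assume that $M|_{G_1}$ is balanced. Let $E\cong\GG_{a(2)}$ be a subgroup, with Lie algebra $\KK z$. As $\dim\fg>3$, Lemma \ref{Syz1}(3) provides a plane $\fe$ containing $z$. The group $C_G(z)$ contains $E$, so it is not of type II and hence is standard. Thus
\[s_M(E)=s_M(C_G(z))=s_M(\fe)=0.\]
By (F2), a solvable subgroup $H$ with $\cx(H)\ge2$ contains such an $E$ or satisfies $\cx(H_1)\ge2$. In both cases $s_M(H)=0$. So $M$ is balanced. \end{proof}

\section{Gradings and the proof of Theorem B}\label{S6}

\begin{Proposition}\label{Gr1} Let $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ be a $\ZZ$-graded restricted Lie algebra whose negative and positive parts $\fg_\pm$ are both nonzero. Then every balanced module is split. \end{Proposition}

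\begin{proof} Let $M$ be balanced and indecomposable. The grading is an action of $\GG_m$ on $\fg$. By (F4), a subgroup of finite index in $\KK^\times$ fixes the isomorphism class of $M$, and so $\KK^\times$ itself does. Hence the algebraic group of pairs $(t,g)\in\GG_m\times{\rm GL}(M)$ such that $g$ intertwines $M$ with its twist by $t$ surjects onto $\GG_m$. It therefore has a cocharacter with nontrivial image in $\GG_m$. After multiplying all degrees of $\fg$ by a positive integer, we may thus assume that $M$ is graded.

Put $\fp_\pm:=\fg_0\oplus\fg_\pm$. The ideals $\fg_\pm$ of these subalgebras are unipotent, so $M$ is split on $\fp_\pm$ by Lemma \ref{Norm2}(2). Graded indecomposable modules are indecomposable \cite{GG82}. So there are graded decompositions $M|_{\fp_\pm}=L_\pm\oplus P_\pm$ with $\dim L_\pm=1$ and $P_\pm$ projective.

The degree of $L_\pm$ is the weight of the equivariant bundle $\cL_M$ at any homogeneous point of $\XX(\fg_\pm)$. A power of $\cL_M$ is trivial and $\XX(\fg)$ is connected, so the weights at all fixed points agree. We may therefore assume that $L_+$ and $L_-$ both have degree $0$.

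Suppose that the top degree $d$ of $M$ is positive. Then $M_d$ is a $\fp_+$-submodule of $P_+$. Hence the natural map
\[\varphi:I:=U_0(\fg)\otimes_{U_0(\fp_+)}M_d\lra M,\]
where $U_0$ denotes the restricted enveloping algebra, factors through a projective module. On the other hand, $M_d$ lies in the free $U_0(\fg_-)$-module $P_-$ and meets $\fg_-P_-$ trivially. So $\varphi$ is injective. It follows that $\varphi$ extends to the injective hull of $I$, and the extension is injective. Then $M$ has a nonzero projective summand, a contradiction.

By symmetry, $M$ is concentrated in degree $0$. So $\fg_+$ acts trivially, and $P_+=0$. \end{proof}

\begin{Lemma}\label{Gr2} For $p\ge5$, every finite dimensional simple Lie algebra has a nontrivial $\ZZ$-grading. \end{Lemma}

\begin{proof} By the classification theorem of Block, Wilson, Strade and Premet, the algebra is classical, Melikian, or of filtered Cartan type; see \cite{PS06} for the statement and notation, and \cite{PS08} for the completion of the proof. The classical, Melikian, Witt and contact algebras are graded by construction. Each remaining algebra is the last term of the derived series of $\{D\in W(m;\underline n)\ ;\ D\omega=0\}$, where $\omega$ is a volume form or a symplectic form.

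It suffices to give the variables $x_i$ integral weights $w_i$, not all zero, for which $\omega$ is homogeneous. The resulting grading is nontrivial, because the algebra contains an element with constant term $\partial_i$ for each $i$. Put $q_i:=p^{n_i}$.

By \cite{Wi80}, a volume form ($m\ge3$) can be taken to be $u\,dx_1\wedge\cdots\wedge dx_m$, where $u$ is $1$, $1-\prod_ix_i^{(q_i-1)}$, or $\exp(x_l^{(q_l)})$. Homogeneity imposes at most one linear condition on the weights.

The normal forms of symplectic forms are due to Skryabin \cite{Sk19}; see also \cite[\S3.3]{PS06} and \cite{BKLS}. A form of the second type can be taken to be $d(\exp(x_l^{(q_l)})\sum_{i<i'}x_i\,dx_{i'})$ for a pairing $i\leftrightarrow i'$ of the indices. We choose weights with $w_l=0$ and $w_i+w_{i'}=1$. A form of the first type can be taken to be
\[\sum_{i<j}\bigl(a_{ij}+b_{ij}x_i^{(q_i-1)}x_j^{(q_j-1)}\bigr)\,dx_i\wedge dx_j.\]
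In the normal form, the indices fall into blocks on which $q_i$ is constant. Each of the matrices $(a_{ij})$ and $(b_{ij})$ links a given block to at most one other block, and not to itself. Give all variables of a block $I$ the same weight $w_I$. Homogeneity of degree $c$ then means that $w_I+w_J=c$ for each $a$-link and $q_Iw_I+q_Jw_J=c$ for each $b$-link. With $t$ blocks, these are at most $t$ homogeneous linear equations in $t+1$ unknowns. So there is a nonzero integral solution, and not all its weights vanish. \end{proof}

\noindent\textbf{Proof of Theorem B}: Suppose first that $\KK$ is algebraically closed. We may assume that $\cM(G)$ is trivial and that $G$ is not. By Theorem \ref{Syz4}, it suffices to show that a balanced module $M$ is split. By Theorem A, it is enough to find one non-diagonalizable subnormal subgroup on which $M$ is split.

If $\fg$ has a nonzero solvable ideal, then $G_1$ has a nontrivial unipotent normal subgroup, and we are done. Otherwise let $\fs$ be a minimal ideal of $\fg$, and let $\fn$ be the $p$-ideal it generates. By Block's theorem \cite{Bl69}, $\fs$ is the tensor product of a simple Lie algebra and a truncated polynomial ring. If $\fs$ is not simple, it thus has a nonzero nilpotent ideal. This is an ideal of $\fn$, so $\fn$ has a nonzero unipotent ideal, and we are done again.

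Let $\fs$ be simple. If its centralizer is nonzero, then this $p$-ideal is not a torus, so it contains some $z\in V(\fg)\smallsetminus\{0\}$. By Lemma \ref{Norm2}(2), $M$ is split on $\fn+\KK z$, hence on $\fn$. Otherwise $\fs\subseteq\fg\subseteq\Der(\fs)$. By Lemma \ref{Gr2}, or by our hypothesis if $p=3$, the algebra $\fs$ has a nontrivial $\ZZ$-grading. Since $\fs$ is simple, both positive and negative degrees occur. The grading extends to $\fn\subseteq\Der(\fs)$, and $M$ is split on $\fn$ by Proposition \ref{Gr1}.

Now let $\KK$ be arbitrary, with algebraic closure $K$, and let $M$ be endotrivial and not projective. We have $M_K\cong\Omega^n(K_\mu)\oplus\proj$ for some $n$ and $\mu$. Let $W$ be the projective-free part of $\Omega^{-n}(M)$. A projective summand of $W_K$ would be defined over a finite extension of $\KK$. It would thus give a projective summand of a direct sum of copies of $W$, contradicting the Krull--Schmidt theorem. So $W_K\cong K_\mu$, and $W\cong\KK_\lambda$ for some $\lambda\in X(G)$. Hence $M\cong\Omega^n(\KK_\lambda)\oplus\proj$. If $M$ is projective, it has this form because $\Omega(\KK)=0$. \hfill$\square$

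\begin{Remarks} (1) Let $\KK$ be algebraically closed and $p\ge5$. By Theorems B and C, $G$ is standard if and only if it is not exceptional. If $G$ is not exceptional and $\cx(G)\ge2$, then $T(G)\cong\ZZ\oplus X(G)$.

(2) For $p=3$, Theorem \ref{Syz4} holds without the additional hypothesis of Theorem B. The question left open is whether balanced modules are split for the $p$-envelope of a simple Lie algebra without nontrivial $\ZZ$-gradings. By the above proof, a positive answer would remove that hypothesis.

(3) The prime $2$ has to be excluded from Theorem B, already for unipotent restricted Lie algebras; see \cite{BC20}. \end{Remarks}

\begin{thebibliography}{SGA2}
\bibitem{Ba18} P. Balmer, \textit{Endotrivial representations of finite groups and equivariant line bundles on the Brown complex}. Geom. Topol. \textbf{22} (2018), 4145--4161.
\bibitem{BC20} D. Benson and J. Carlson, \textit{Endotrivial modules for nilpotent restricted Lie algebras}. Arch. Math. \textbf{114} (2020).
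\bibitem{Bl69} R. Block, \textit{Determination of the differentiably simple rings with a minimal ideal}. Ann. of Math. \textbf{90} (1969), 433--459.
\bibitem{BKLS} S. Bouarroudj, A. Krutov, D. Leites and I. Shchepochkina, \textit{Non-degenerate invariant (super)symmetric bilinear forms on simple Lie (super)algebras}. arXiv:1806.05505.
\bibitem{Ca06} J. Carlson, \textit{Constructing endotrivial modules}. J. Pure Appl. Algebra \textbf{206} (2006), 83--110.
\bibitem{CN11} J. Carlson and D. Nakano, \textit{Endotrivial modules for finite group schemes}. J. reine angew. Math. \textbf{653} (2011), 149--178.
\bibitem{CN12} J. Carlson and D. Nakano, \textit{Endotrivial modules for finite group schemes II}. Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 271--289.
\bibitem{CT05} J. Carlson and J. Th\'evenaz, \textit{The classification of torsion endo-trivial modules}. Ann. of Math. \textbf{162} (2005), 823--883.
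\bibitem{CF22} H. Chang and R. Farnsteiner, \textit{Varieties of subalgebras and endotrivial modules}. arXiv:2209.02512.
\bibitem{DG} M. Demazure and P. Gabriel, \textit{Groupes alg\'ebriques I}. Masson, 1970.
\bibitem{FV00} R. Farnsteiner and D. Voigt, \textit{On cocommutative Hopf algebras of finite representation type}. Adv. Math. \textbf{155} (2000), 1--22.
\bibitem{FP11} E. Friedlander and J. Pevtsova, \textit{Constructions for infinitesimal group schemes}. Trans. Amer. Math. Soc. \textbf{363} (2011), 6007--6061.
\bibitem{GG82} R. Gordon and E. Green, \textit{Graded Artin algebras}. J. Algebra \textbf{76} (1982), 111--137.
\bibitem{SGA2} A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.
\bibitem{Ja03} J. Jantzen, \textit{Representations of algebraic groups}. Second edition, Amer. Math. Soc., 2003.
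\bibitem{Pr90} A. Premet, \textit{Regular Cartan subalgebras and nilpotent elements in restricted Lie algebras}. Math. USSR-Sb. \textbf{66} (1990), 555--570.
\bibitem{PS06} A. Premet and H. Strade, \textit{Classification of finite dimensional simple Lie algebras in prime characteristics}. Contemp. Math. \textbf{413} (2006), 185--214.
\bibitem{PS08} A. Premet and H. Strade, \textit{Simple Lie algebras of small characteristic VI. Completion of the classification}. J. Algebra \textbf{320} (2008), 3559--3604.
\bibitem{Sk19} S. Skryabin, \textit{The normal shapes of the symplectic and contact forms over algebras of divided powers}. VINITI deposit, 1986; English translation, arXiv:1906.11496.
\bibitem{SFB97} A. Suslin, E. Friedlander and C. Bendel, \textit{Support varieties for infinitesimal group schemes}. J. Amer. Math. Soc. \textbf{10} (1997), 729--759.
\bibitem{Wi80} R. Wilson, \textit{Simple Lie algebras of type $S$}. J. Algebra \textbf{62} (1980), 292--298.
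\end{thebibliography}

\end{document}
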